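\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\integers}{{\mathbb Z}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calu}{{\mathcal U}}
\newcommand{\calw}{{\mathcal W}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\arrows}{\rightrightarrows}
\title{{\bf Tubular Neighborhoods in Proper Groupoids}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A tube around an orbit $\calo$ of a proper Lie groupoid is a neighborhood
over which the groupoid is isomorphic to the whole of its linear model.
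Orbits of finite type are known to have arbitrarily small tubes. We find the
necessary and sufficient condition: each of the other orbits of the linear
model can be isotoped into a compact subset of itself. When $\calo$ has
positive codimension and $\dim\calo\neq4$, this happens exactly when
$\calo\times S^1$ is of finite type, a condition strictly weaker than finite
type in every dimension from five on. In dimension four the answer depends on
the smooth structure and on the normal representation. We also give a
necessary and sufficient condition for an arbitrary invariant submanifold.
\end{abstract}

\section{Introduction}

Along each orbit $\calo$, a Lie groupoid $G\arrows X$ has a linear model,
namely the action groupoid of $G_\calo$ on the normal bundle $N\calo$. We
call a neighborhood $\calu$ of $\calo$ a {\bf tube} if $G_\calu$ is
isomorphic, relative to $G_\calo$, to the entire linear model. For manifolds,
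it makes no difference whether a tubular neighborhood is modelled on the
normal bundle or on a neighborhood of the zero section. For groupoids it
does. If $\calo$ is not compact, a neighborhood of the zero section may
become thin at infinity, and it then contains only fragments of the nearby
orbits.

Weinstein \cite[Theorem 4.1]{We} linearized regular proper groupoids along
orbits of {\bf finite type}, that is, orbits which are interiors of compact
manifolds with boundary. Zung \cite{Zu} treated the nonregular case. The
subject then split into three statements. The weakest, linearization on some
neighborhood of the zero section, needs only properness \cite{CS,PPT}, and
del Hoyo and Fernandes \cite{dHF} proved it along any invariant submanifold.
The strongest, the existence of an invariant tube, depends on the behavior of
$G$ far from the orbit; see \cite{CS,dHdM}. Between them lies the existence
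of tubes, which Crainic and Struchiner call semi-invariant linearization. As
they point out, this is what Weinstein's argument really establishes. The
best result known to us is their Corollary 1 in \cite{CS}: in a proper
groupoid, an orbit of finite type has arbitrarily small tubes. Examples in
\cite{We} show that some hypothesis on the orbit is needed.

In this paper we determine the exact hypothesis. Call a manifold
{\bf compressible} if its identity map is isotopic, through open embeddings,
to an embedding with relatively compact image. We prove that $\calo$ has
arbitrarily small tubes if and only if all the {\em other} orbits of the
linear model are compressible. For an orbit of positive codimension and of
dimension different from four, the criterion becomes
\[
\calo\mbox{ has arbitrarily small tubes}
\quad\Longleftrightarrow\quad
\calo\times S^1\mbox{ is of finite type.}
\]
In dimensions up to three it follows that the finite type hypothesis is
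necessary, whatever the groupoid. In each dimension from five on, we obtain
tubes around orbits which are not of finite type. In dimension four, the
same manifold may pass the test with one normal representation and fail it
with another.

The main theorem treats any invariant submanifold $S$ in place of $\calo$.
A second condition then appears, which is automatic for a single orbit: away
from the zero section, the orbits of the linear model must have invariant
tubes.

To construct a tube, we conjugate the linear model by a section of its source
map, chosen so that each nonzero orbit is pushed into the given neighborhood.
The compressions which we use are stationary on larger and larger sets as one
approaches the zero section, so that the result is smooth there. For the
converse, we place a tube in a neighborhood so thin that the displacement of
orbits along $S$ can be undone by parallel transport. This produces a
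fibrewise compression of a submersion, and we show that such a compression
forces local triviality.

Compressibility is a smooth form of the isotopy compression axiom in the
theory of open regular neighborhoods of Siebenmann, Guillou and H\"ahl
\cite{Si73,SGH1,SGH2}, and the infinite compositions of isotopies in Section
\ref{sec-manifolds} are borrowed from that theory. The relation between tame
ends and products with a circle is due to Siebenmann \cite{Si65}. The proof
of the main theorem relies only on the theorem of del Hoyo and Fernandes and
on standard facts about proper groupoids. Deep results on ends of manifolds
enter when we translate it into a statement about $\calo\times S^1$.

After two sections of definitions, we state the results in Section
\ref{sec-main}. We then study compressions of submersions and of groupoids,
prove the two directions of the main theorem, and end with examples. An
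appendix contains what we need about tame manifolds.

\section{Proper groupoids and tubes}
\label{sec-tubes}

Manifolds are smooth, Hausdorff, second countable and without boundary, but
not necessarily connected. Neighborhoods are open unless we say otherwise.
Representations of compact Lie groups carry invariant inner products, and
balls in them are centered at the origin. As in \cite{We}, the target and
source of a Lie groupoid $G\arrows X$ are written $\alpha$ and $\beta$, and
$G$ is {\bf proper} if $(\alpha,\beta)$ is a proper map. For $A\subseteq X$,
we write $G_A=\alpha^{-1}(A)\cap\beta^{-1}(A)$ for the restriction and
$GA=\alpha(\beta^{-1}(A))$ for the saturation.

We will use the following standard properties of a proper groupoid (see
\cite{CM,PPT}). The saturation of a compact set is closed. The orbit space is
locally compact, Hausdorff and second countable. Every cover by invariant
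open sets has a subordinate smooth invariant partition of unity, and every
representation has an invariant inner product.

Let $S\subseteq X$ be an invariant embedded submanifold. Then $G_S$ acts
linearly on the normal bundle $NS$. The action groupoid
\[
L=G_S\times_S NS\arrows NS
\]
is the {\bf linear model} of $G$ along $S$. It is proper if $G$ is. We
identify $S$ with the zero section.

\begin{dfn}
A {\bf linearization} along $S$ is an isomorphism $L_\calw\to G_\calu$ which
is the identity on $G_S$, where $\calw$ and $\calu$ are neighborhoods of $S$
in $NS$ and in $X$. We call $\calu$ a {\bf tube} if there is such an
isomorphism with $\calw=NS$.
\end{dfn}

\begin{thm}[\cite{dHF}; see \cite{We,Zu,CS} for orbits]
\label{thm-known}
A proper Lie groupoid has a linearization along every invariant embedded
submanifold.
\end{thm}

Suppose that $G$ is proper, and fix an invariant inner product on $NS$. Let
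$\varepsilon$ be a positive invariant smooth function on $S$, and let
$\rho:[0,\infty)\to[0,1)$ be a diffeomorphism equal to the identity near $0$.
The map
\begin{equation}
\label{eq-radial}
v\longmapsto \varepsilon\,\rho(|v|/\varepsilon)\,v/|v|
\end{equation}
is $G_S$-equivariant, so it defines an isomorphism from $L$ to its
restriction to $\{|v|<\varepsilon\}$. In particular, an orbit has a tube as
soon as it has a linearization with $\calw$ invariant, which is the
definition of semi-invariant linearizability in \cite{CS}. For the same
reason, an invariant tube around an orbit can be shrunk to an invariant tube
inside any given invariant neighborhood.

We next recall a local description of proper groupoids which comes from
\cite[Section 9]{We} and \cite{CS}. Let $K$ be a compact Lie group, and let
$f:E\to Z$ be a $K$-equivariant submersion, with $K$ acting freely on $E$.
We put
\[
\calg(f)=(E\times_Z E)/K\arrows E/K,\qquad [e'',e'][e',e]=[e'',e].
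\]
For $B\subseteq Z$, we write $E_B=f^{-1}(B)$.

Now let $\Gamma\arrows Y$ be any proper groupoid, $x\in Y$, and $K=\Gamma_x$.
By Theorem \ref{thm-known}, there is a slice $\Sigma$ through $x$, transverse
to the orbits, which may be identified with a representation $T$ of $K$ in
such a way that $x=0$ and $\Gamma_\Sigma$ is the action groupoid $K\times T$.
Let $E=\beta^{-1}(\Sigma)$, let $f:E\to T$ be the restriction of $\beta$, and
let $K$ act by $k\cdot e=e\,(k,f(e))^{-1}$. Then $f$ is an equivariant
surjective submersion, $\alpha:E\to\Gamma\Sigma$ is a principal $K$-bundle
over an invariant open set, and $[e',e]\mapsto e'e^{-1}$ identifies
$\calg(f)$ with the restriction of $\Gamma$ to $\Gamma\Sigma$. We call $f$ a
{\bf chart} for $\Gamma$ at $x$.

With $P=f^{-1}(0)$, the orbit of $x$ is $P/K$, and its linear model is the
groupoid of the projection $P\times T\to T$. We say that $f$ is
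{\bf equivariantly trivial} over a ball $B$ if there is an equivariant
diffeomorphism $P\times B\to E_B$ over $B$. Such a map can be normalized to
be the identity on $P$, and $\alpha(E_B)$ is then an invariant tube.

\begin{lemma}
\label{lemma-chart}
Let $G$ be proper, let $f:E\to T$ be a chart for $G_S$ at $x$, and let
$V=N_xS$. The restriction of $L$ to $NS|_{G\Sigma}$ is
$\calg(f\times\id_V)$. The orbit of $L$ through $v\in V$ is $P/K_v$, and it
has an invariant tube in $L$ if $f$ is $K_v$-equivariantly trivial over some
ball.
\end{lemma}
\pf
Radial parallel transport for an invariant connection identifies the
$K$-vector bundle $NS|_\Sigma$ with $T\times V$. The map
$[e,v]\mapsto e\cdot(f(e),v)$ then identifies $(E\times V)/K$ with
$NS|_{G\Sigma}$, and this gives the descriptions of the groupoid and of the
orbit. Let $\Sigma_v$ be a small disc which is a slice at $v$ for the action
of $K$ on $V$. Over the invariant open set $(E\times K\Sigma_v)/K$, the
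groupoid $L$ is that of the $K_v$-equivariant submersion
$E\times\Sigma_v\to T\times\Sigma_v$. If $f$ is $K_v$-equivariantly trivial
over $B$, this submersion is equivariantly trivial over $B\times\Sigma_v$.
\qed

Finally, let $f:E\to T$ be an equivariant submersion to a representation, and
choose an invariant Ehresmann connection, not necessarily complete. For
$w\in T$, we denote by $e\mapsto\tau(e,w)$ the time-one flow of the
horizontal lift of the constant vector field $w$. It is an open embedding on
its domain. The map $\tau$ is smooth and equivariant on a neighborhood of
$E\times\{0\}$ in $E\times T$, and
\[
\tau(e,0)=e,\qquad f(\tau(e,w))=f(e)+w .
\]

\section{Compressible manifolds}
\label{sec-manifolds}

An {\bf isotopy} will be a smooth family of open embeddings, parametrized by
$t\in[0,1]$. It is {\bf ambient} if it starts at the identity and consists of
diffeomorphisms.

\begin{dfn}
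A {\bf compression} of a manifold $M$ is an isotopy $\phi_t:M\to M$ such that
$\phi_0=\id$ and $\phi_1(M)$ is relatively compact. If one exists, $M$ is
{\bf compressible}.
\end{dfn}

A manifold of finite type is compressed by shrinking a collar. We record two
elementary ways of producing new isotopies.

\begin{lemma}
\label{lemma-extension}
Let $\phi_t:M\to M$ be an isotopy with $\phi_0=\id$, and let $A\subseteq M$
be compact. There is a compactly supported ambient isotopy $d_t$ equal to
$\phi_t$ on $A$. If $\phi_t$ is equivariant for a compact group, or preserves
each fibre of a submersion, or both, then $d_t$ can be chosen with the same
properties.
\end{lemma}
\pf
The time-dependent vector field $\dot\phi_t\circ\phi_t^{-1}$ is defined on an
open subset of $M\times[0,1]$. Multiply it by an invariant function with
compact support in this subset, equal to $1$ on the track of $A$, and
integrate.
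\qed

\begin{lemma}
\label{lemma-lift}
Let $Z\to M$ be a fibre bundle with compact fibre. A compression of $M$ which
is stationary on $A$ lifts to a compression of $Z$ which is stationary over
$A$. For a principal bundle, the lift can be chosen equivariant.
\end{lemma}
\pf
Choose a connection, principal in the second case, and transport along the
paths $t\mapsto\phi_t(m)$. The resulting maps cover $\phi_t$ and are
diffeomorphisms between fibres, so they are open embeddings.
\qed

\begin{prop}
\label{prop-manifolds}
For a manifold $M$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $M$ is compressible.
\item[\rm(ii)] For each compact $A\subseteq M$, there is a compression which
is stationary on $A$.
\item[\rm(iii)] For each compact $A$ there is a compact $B$ such that every
compact set can be carried into $B$ by a compactly supported ambient isotopy
which is stationary on $A$.
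\end{itemize}
These conditions imply that $M\times S^1$ is of finite type.
\end{prop}
\pf
To pass from (i) to (ii), replace $\phi_t$ by $d_t^{-1}\phi_t$, with $d_t$ as
in Lemma \ref{lemma-extension}. To pass from (ii) to (iii), let $B$ be the
closure of $\phi_1(M)$ and, given a compact set $C$, apply the same lemma to
$A\cup C$.

Assume (iii). We choose inductively an exhaustion of $M$ by compact sets
$A_0,A_1,\ldots$, each in the interior of the next, and ambient isotopies
$g^n_t$, such that $g^n_t$ is stationary on $A_n$ and outside $A_{n+3}$, and
\[
g^n_1(A_{n+2})\subseteq A_{n+1}.
\]
For this it suffices that $A_{n+1}$ contain the set $B$ associated with
$A_n$, and that $A_{n+3}$ be chosen after $g^n_t$. Note that each $g^n_1$
maps each $A_m$ into itself. The composition
$\phi_t=g^0_t\,g^1_t\,g^2_t\cdots$ agrees on $A_n$ with the composition of
its first $n$ factors. It is therefore an isotopy, and
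$\phi_1(M)\subseteq A_1$. This proves (i).

For $j=0,1,2$, the isotopies $g^n_t$ with $n\equiv j\pmod 3$ move disjoint
sets which form a locally finite family, so their product $h^j_t$ is an
ambient isotopy. Let $g_t=h^0_th^1_th^2_t$, reparametrized so as to be
constant near $t=0$ and $t=1$. Then $g_1(A_1)\subseteq A_1$, and
$g_1(A_m)\subseteq A_{m-1}$ for $m\geq2$. The vector field
$\xi=\dot g_\theta\circ g_\theta^{-1}+\partial/\partial\theta$ on
$M\times\reals/\integers$ is complete. Its flow $\xi_s$ carries any compact
set, for all large $s$, into the compact set
\[
Z=\{(g_\theta(m),\theta)\mid m\in A_1,\ 0\leq\theta\leq1\}.
\]
Choose a smooth proper function $u\geq0$ vanishing on $Z$, and form the
Lyapunov function $h=\int_0^\infty u\circ\xi_s\,ds$. It is smooth, since
locally the integral is over a bounded interval. It is proper, since it
dominates the proper function $\int_0^1u\circ\xi_s\,ds$. As $\xi h=-u$, its
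critical points form a compact set. Hence $M\times S^1$ is diffeomorphic to
the interior of a large sublevel set of $h$.
\qed

\section{The main theorem}
\label{sec-main}

We can now state our results. Their proofs occupy Sections
\ref{sec-submersions} to \ref{sec-proof}.

\begin{thm}
\label{thm-main}
Let $G\arrows X$ be a proper Lie groupoid, $S\subseteq X$ an invariant
embedded submanifold, and $L$ the linear model along $S$. The following are
equivalent.
\begin{itemize}
\item[\rm(a)] Every neighborhood of $S$ in $X$ contains a tube.
\item[\rm(b)] $S$ has a tube in every proper Lie groupoid which contains it
as an invariant submanifold with linear model $L$.
\item[\rm(c)] Every orbit of $L$ outside the zero section is compressible and
has an invariant tube in $L$.
\end{itemize}
When they hold, every linearization along $S$ agrees, over some neighborhood
of $S$, with one which is defined on all of $L$.
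\end{thm}

For a single orbit, the criterion can be expressed through Siebenmann's
notion of a tame manifold. This is a homotopy condition on the ends, recalled
in Appendix \ref{sec-tame}.

\begin{thm}
\label{thm-orbit}
Let $\calo$ be an orbit of positive codimension in a proper Lie groupoid,
with linear model $L$. The following are equivalent.
\begin{itemize}
\item[\rm(1)] Every neighborhood of $\calo$ contains a tube.
\item[\rm(2)] Every orbit of $L$ other than $\calo$ is compressible.
\item[\rm(3)] $\calo$ is tame, and every four-dimensional orbit of $L$ other
than $\calo$ is compressible.
\end{itemize}
If $\dim\calo\neq4$, they hold if and only if $\calo\times S^1$ is of finite
type. If $\dim\calo\leq3$, they hold if and only if $\calo$ is of finite
type.
\end{thm}

A submersion $f$ is {\bf semitrivial} along a fibre if that fibre has a
neighborhood $\calu$ for which $f:\calu\to f(\calu)$ is a trivial fibration.
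By \cite[Theorem 5.1]{We}, this holds for fibres of finite type.

\begin{cor}
\label{cor-universal}
For a manifold $M$ of any dimension, the following are equivalent: $M$ is
compressible; $M$ has a tube in every proper Lie groupoid of which it is an
orbit; every submersion having $M$ as a fibre is semitrivial along it.
\end{cor}

\section{Local triviality of submersions}
\label{sec-submersions}

In this section $K$ is a compact Lie group, whose actions need not be free.
All embeddings and isotopies are understood to be equivariant and to commute
with the projections to the base. We write $\simeq$ for the relation of
isotopy. The first lemma is a back-and-forth argument in the manner of Mazur
\cite{Ma}.

\begin{lemma}
\label{lemma-swindle}
Let $E\to B$ and $E'\to B$ be equivariant submersions. Suppose that there are
open embeddings $i:E'\to E$ and $j:E\to E'$ with $ij\simeq\id$ and
$ji\simeq\id$. Then $E$ and $E'$ are equivariantly diffeomorphic over $B$.
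\end{lemma}
\pf
We construct embeddings $i_n\simeq i$ and $j_n\simeq j$, and increasing
sequences of compact sets $A_n\subseteq E$ and $A'_n\subseteq E'$ whose
interiors cover $E$ and $E'$. Start with $i_0=i$ and any $A'_0$. Given $i_n$
and $A'_n$, we have $ji_n\simeq\id$. By Lemma \ref{lemma-extension}, there is
an ambient isotopy $d_t$ of $E'$ with $d_1=ji_n$ on $A'_n$. Then
$j_n=d_1^{-1}j$ satisfies $j_ni_n=\id$ on $A'_n$. Choose
$A_n\supseteq i_n(A'_n)$. In the same way, since $ij_n\simeq\id$, we find
$i_{n+1}\simeq i$ with $i_{n+1}j_n=\id$ on $A_n$, and we choose
$A'_{n+1}\supseteq j_n(A_n)$.

On $A'_n$ we now have $i_{n+1}=i_{n+1}j_ni_n=i_n$, and on $A_n$ we have
$j_{n+1}=j_{n+1}i_{n+1}j_n=j_n$. The two sequences thus stabilize to smooth
equivariant maps over $B$, which are inverse to each other.
\qed

The next result contains Ehresmann's theorem on proper submersions as the
case $\phi_t=\id$.

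\begin{thm}
\label{thm-submersion}
Let $f:E\to T$ be an equivariant surjective submersion to a representation,
and let $B\subseteq T$ be a ball. Suppose that there is an isotopy
$\phi_t:E_B\to E_B$ with $\phi_0=\id$ such that $\phi_1(E_B)$ is relatively
compact in $E$. Then $f$ is equivariantly trivial over a smaller ball.
\end{thm}
\pf
Let $P=f^{-1}(0)$, let $\psi_t$ be the restriction of $\phi_t$ to $P$, and
let $Z$ be the closure of $\phi_1(E_B)$. We use $(p,b)\mapsto\tau(p,b)$ to
identify an invariant neighborhood $\Omega$ of $P\times\{0\}$ in $P\times T$
with a neighborhood of $P$ in $E$. Choose a relatively compact invariant open
set $D\subseteq P$ containing $Z\cap P$, and let $D'$ be the compact set
$\bigcup_t\psi_t(\overline D)$. Since $D'$ and $Z$ are compact, we may shrink
$B$ so that
\[
D'\times B\subseteq\Omega,\qquad Z\cap E_B\subseteq D\times B .
\]
As $\psi_1(P)\subseteq D$, we obtain open embeddings
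\[
j=\phi_1:E_B\to D\times B\subseteq P\times B,\qquad
i=\psi_1\times\id:P\times B\to D\times B\subseteq E_B .
\]
The maps $(\psi_t\times\id)\circ j$ take values in $D'\times B\subseteq E_B$,
and they form an isotopy from $\phi_1$ to $ij$. Thus $ij\simeq\id$. Next,
write $ji(p,b)=(u(p,b),b)$. The maps $(p,b)\mapsto(u(p,tb),b)$ form an
isotopy from $(\psi_1\psi_1)\times\id$ to $ji$, while
$(\psi_t\psi_t)\times\id$ joins the identity to $(\psi_1\psi_1)\times\id$.
Thus $ji\simeq\id$, and Lemma \ref{lemma-swindle} applies.
\qed

\section{Compressible groupoids}
\label{sec-groupoids}

Let $\Gamma\arrows Y$ be a proper Lie groupoid. A {\bf semibisection} is a
smooth section $\sigma:Y\to\Gamma$ of $\beta$ for which
$\bar\sigma=\alpha\circ\sigma$ is an open embedding. Semibisections are
multiplied by the rule
$(\sigma'*\sigma)(y)=\sigma'(\bar\sigma(y))\,\sigma(y)$, which covers the
composition of embeddings. Conjugation,
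\begin{equation}
\label{eq-conjugation}
g\longmapsto\sigma(\alpha(g))\,g\,\sigma(\beta(g))^{-1},
\end{equation}
is an isomorphism from $\Gamma_\calu$ onto $\Gamma_{\bar\sigma(\calu)}$ for
every open $\calu\subseteq Y$.

\begin{lemma}
\label{lemma-orbitwise}
A smooth section $\sigma$ of $\beta$ is a semibisection if and only if
$\bar\sigma$ restricts to an open embedding of each orbit into itself.
\end{lemma}
\pf
The condition is clearly necessary. If it holds, $\bar\sigma$ is injective,
and $T_y\bar\sigma$ is invertible on the tangent space to the orbit. On the
normal space it induces the action of the arrow $\sigma(y)$, which is
invertible as well.
\qed

The lemma has two consequences. First, if $\sigma_t$ is a smooth family of
semibisections and $\chi:Y\to[0,1]$ is smooth and invariant, then
\[
\sigma_\chi(y)=\sigma_{\chi(y)}(y)
\]
is a semibisection. Second, an infinite product $\cdots*\sigma^2*\sigma^1$ of
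semibisections is a semibisection, provided that each point has an invariant
neighborhood on which all but finitely many factors are the unit section.

Call $A\subseteq Y$ {\bf bounded} if each point of $Y$ has an invariant
neighborhood whose intersection with $A$ is relatively compact in $Y$. Then
$A\cap\Gamma C$ is relatively compact for every compact $C$. If $A$ is
bounded, so is its closure, and so is $\bigcup_{t\in[0,1]}\bar\sigma_t(A)$
for any smooth family of semibisections.

\begin{dfn}
A {\bf compression} of $\Gamma$ is a smooth family $\sigma_t$, $t\in[0,1]$,
of semibisections such that $\sigma_0$ is the unit section and
$\bar\sigma_1(Y)$ is bounded. It is {\bf trivial} on $C\subseteq Y$ if
$\sigma_t(y)$ is a unit for all $y\in C$ and all $t$.
\end{dfn}

\begin{thm}
\label{thm-groupoids}
For a proper Lie groupoid $\Gamma\arrows Y$, the following are equivalent.
\begin{itemize}
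\item[\rm(i)] $\Gamma$ has a compression.
\item[\rm(ii)] Every orbit is compressible and has an invariant tube.
\item[\rm(iii)] For each compact $C\subseteq Y$, there is a compression of
$\Gamma$ which is trivial on $C$.
\end{itemize}
\end{thm}
\pf
Clearly (iii) implies (i). Assume (i), and let $f:E\to T$ be a chart at some
point. The maps $\phi_t(e)=\sigma_t(\alpha(e))\,e$ are $K$-equivariant and
preserve $f$. They cover the open embeddings $\bar\sigma_t$ of $E/K$, so they
are open embeddings. For a ball $B\subseteq T$, the set
$\alpha(\phi_1(E_B))$ lies in $\bar\sigma_1(Y)\cap\Gamma\overline B$. The
closure of this set is compact, and it lies in $\Gamma\Sigma$ because
$\Gamma\overline B$ is closed. Since $K$ is compact, $\phi_1(E_B)$ is
relatively compact in $E$. Theorem \ref{thm-submersion} now gives an
invariant tube around the orbit $P/K$, and $\phi_t$ induces a compression of
that orbit. This proves (ii).

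Assume (ii). Choose invariant smooth functions $\chi_i:Y\to[0,1]$,
$i=1,2,\ldots$, with locally finite supports, such that the interiors of the
sets $\{\chi_i=1\}$ cover $Y$. We may arrange that the support of $\chi_i$
lies in the part $(P_i\times\overline{B_i})/K_i$ of an invariant tube
$(P_i\times T_i)/K_i$, where $B_i$ is a ball. The intersection of $C$ with
this support is compact, so it lies over a compact subset $C_i$ of the orbit
$P_i/K_i$. By Proposition \ref{prop-manifolds} and Lemma \ref{lemma-lift},
$P_i$ has an equivariant compression $\phi^i_t$ which is stationary over
$C_i$. For $y=[p,w]$ in the tube, put
\[
\sigma^i_t(y)=\big[(\phi^i_{t\chi_i(y)}(p),w),\,(p,w)\big],
\]
and extend $\sigma^i_t$ by units to the rest of $Y$. By Lemma
\ref{lemma-orbitwise}, these are semibisections. They are trivial on $C$, and
$\bar\sigma^i_1$ maps $\{\chi_i=1\}$ into a compact set.

Let $\sigma_t=\cdots*\sigma^2_t*\sigma^1_t$. Each point has an invariant
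neighborhood $\calu$ on which some $\chi_i$ equals $1$ and all but finitely
many of the others vanish. At $t=1$, the factors before the $i$th map $\calu$
into itself, the $i$th maps it into a compact set, and only finitely many
continuous maps remain to be applied. Hence
$\bar\sigma_1(Y)\cap\calu=\bar\sigma_1(\calu)$ is relatively compact, which
proves (iii).
\qed

\section{Construction of tubes}
\label{sec-construction}

In this section and the next, $L$ is the linear model of a proper groupoid
$G$ along $S$. Functions on $S$ will also be regarded as functions on $NS$.

\begin{prop}
\label{prop-sufficient}
Suppose that $L$ satisfies condition {\rm(c)} of Theorem \ref{thm-main}, and
let $\calw$ be a neighborhood of $S$ in $NS$. Then there are an open set
$\calw'\subseteq\calw$ and an isomorphism $L\to L_{\calw'}$ which is the
identity over a neighborhood of $S$.
\end{prop}
\pf
{\bf Step 1.} Let $Y\subseteq NS$ be the unit sphere bundle of an invariant
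inner product, and let $C_1\subseteq C_2\subseteq\cdots$ be compact subsets
of $Y$ whose interiors cover it. The restriction of $L$ to $NS\setminus S$
satisfies (ii) of Theorem \ref{thm-groupoids}, and therefore (iii).
Restricting to the closed invariant submanifold $Y$, we obtain compressions
$\sigma^n_t$ of $L_Y$ which are trivial on $C_n$. Let $A_n\subseteq Y$ be the
closure of
\[
\bigcup_{t\in[0,1]}\bar\sigma^{n+1}_t\big(\bar\sigma^n_1(Y)\big).
\]
It is a bounded set. We extend each $\sigma^n_t$ from $Y$ to $NS\setminus S$
by homogeneity: if $\sigma^n_t(y)=(g,y)$ with $g\in G_S$, we put
$\sigma^n_t(ry)=(g,ry)$ for $r>0$.

\medskip\noindent
{\bf Step 2.} There are positive invariant smooth functions $\varepsilon_n$
on $S$ such that
\begin{equation}
\label{eq-epsilon}
ry\in\calw\quad\mbox{for }y\in A_n\mbox{ and }0\leq r\leq\varepsilon_n(y),
\qquad\mbox{and}\qquad\varepsilon_{n+1}\leq\varepsilon_n/4 .
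\end{equation}
Indeed, if $C\subseteq S$ is compact, then so is $Y|_C$, and so is the part
of $A_n$ lying over $GC$. Also, $\varepsilon_{n-1}$ has a positive lower
bound on $GC$. Thus a small constant will serve as $\varepsilon_n$ over $GC$.
Such constants can be patched by an invariant partition of unity.

Choose invariant smooth functions $\chi_n:NS\to[0,1]$ such that $\chi_n=1$ on
the invariant shell
\[
R_n=\{\varepsilon_{n+1}\leq|v|\leq\varepsilon_n\}
\]
and $\chi_n=0$ outside $\{\varepsilon_{n+1}/2<|v|<2\varepsilon_n\}$. Their
supports are locally finite in $NS\setminus S$, so
\[
\sigma=\cdots*\sigma^3_{\chi_3}*\sigma^2_{\chi_2}*\sigma^1_{\chi_1}
\]
is a semibisection over $NS\setminus S$. If $v\in R_n$, then $\chi_n(v)=1$,
and $\chi_m(v)=0$ for $m\geq n+2$. It follows that
$\bar\sigma(v)/|v|\in A_n$. Since $\bar\sigma$ preserves both the norm and
$\varepsilon_n$, (\ref{eq-epsilon}) shows that $\bar\sigma(v)\in\calw$. Thus
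$\bar\sigma$ maps $\{0<|v|<\varepsilon_1\}$ into $\calw$.

\medskip\noindent
{\bf Step 3.} Let $C$ be a compact neighborhood in $S$ of a point $x$, and
choose $m$ with $Y|_C\subseteq C_m$. Suppose that $v$ lies over $C$ and that
$0<|v|<\varepsilon_m/2$. The factors of $\sigma$ with $n<m$ are units at $v$,
because $\chi_n(v)=0$. Those with $n\geq m$ are units at $v$, because
$v/|v|\in C_n$. Hence $\sigma$ is the unit section near $S$. Extended by
units over $S$, it is smooth, and it is a semibisection of $L$ by Lemma
\ref{lemma-orbitwise}.

The required isomorphism is the radial contraction (\ref{eq-radial}) with
$\varepsilon=\varepsilon_1$, followed by the conjugation
(\ref{eq-conjugation}).
\qed

\section{Thin neighborhoods}
\label{sec-thin}

An embedding of $L$ into itself need not be a conjugation, since it may move
one orbit into another. To measure and correct this motion, we first express
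the embedding in a chart.

\begin{lemma}
\label{lemma-equivariant}
Let $q:M\to T\oplus V$ be a $K$-equivariant surjective submersion to a sum of
two representations, with $K$ acting freely on $M$. Let
$D\subseteq T\oplus V$ be a ball, and let $\Phi$ be a morphism to $\calg(q)$
from its restriction to $M_D/K$, equal to the identity on all arrows lying
over $D\cap T$. After shrinking $D$, there are smooth equivariant maps
$F:M_D\to M$ and $g:D\to T\oplus V$ such that $qF=gq$, $F$ induces $\Phi$ on
objects, and $F=\id$ over $D\cap T$.
\end{lemma}
\pf
The manifold $R=\{(m,u)\in M_D\times M\mid\Phi[m]=[u]\}$ is a principal
$K$-bundle over $M_D$, for the action on $u$. Given $(m,u)\in R$ and $m'$
with $q(m')=q(m)$, there is a unique $u'$ such that $q(u')=q(u)$ and
$\Phi[m',m]=[u',u]$. We then write $(m,u)\sim(m',u')$. These identifications
between the fibres of $R$ are smooth and $K$-equivariant, and they are
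transitive because $\Phi$ is a morphism. Hence $\overline R=R/\!\sim$ is a
principal bundle over $D$.

The diagonal action of $K$ on $R$ preserves $\sim$, and it makes
$\overline R\to D$ an equivariant submersion. The pairs $(m,m)$ define an
equivariant section $s$ over $D\cap T$. Near the fixed point $s(0)$, an
equivariant submersion is equivalent to a projection of representations
$T\oplus V\oplus V'\to T\oplus V$. So $s$ extends equivariantly to a smaller
ball, by taking its $V'$-component to be independent of the $V$-coordinate.
Define $F(m)$ by requiring that $(m,F(m))$ lie in the class $s(q(m))$. Then
$F$ is smooth and equivariant, and $q(F(m))$ depends only on $q(m)$, which
defines $g$.
\qed

\begin{prop}
\label{prop-necessary}
Suppose that every neighborhood of $S$ in $NS$ contains a tube for $L$. Then
$L$ satisfies condition {\rm(c)} of Theorem \ref{thm-main}.
\end{prop}
\pf
Fix $x\in S$ and a chart $f:E\to T$ for $G_S$ at $x$. With the notation of
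Lemma \ref{lemma-chart}, it suffices to show, for each nonzero $v\in V$, that
$P/K_v$ is compressible and that $f$ is $K_v$-equivariantly trivial over some
ball. Since $K_v$ is unchanged by scaling, we need only consider small $v$.

\medskip\noindent
{\bf Step 1.} Let $\tau$ be the transport map of an invariant connection for
$f$. Choose a continuous invariant function $\delta:E\to(0,1]$ such that
$\tau(e,w)$ is defined whenever $|w|\leq\delta(e)$, and such that
$\{\delta\geq a\}$ is compact for every $a>0$. The set
\[
\{[e,v]\in(E\times V)/K \mid |f(e)|\leq1,\ |v|\geq\delta(e)^2\}
\]
is closed in $NS$, because the closed unit ball of $T$ has closed saturation
in $S$. Its complement $\calw$ is a neighborhood of $S$. By hypothesis, there
is an isomorphism $\Phi:L\to L_{\calw'}$ with $\calw'\subseteq\calw$ open,
which is the identity on $G_S$.

\medskip\noindent
{\bf Step 2.} The inverse image under $\Phi$ of $(E\times V)/K$ is an
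invariant neighborhood of $x$, so it contains everything lying over some ball
in $T\oplus V$. We apply Lemma \ref{lemma-equivariant} with $q=f\times\id_V$,
and write the resulting maps as $g=(g_1,g_2)$ and
\[
F(e,v)=\big(F_1(e,v),\,g_2(b,v)\big),\qquad f(F_1(e,v))=g_1(b,v),
\]
where $b=f(e)$. The map $F$ is an open embedding, being a map of principal
bundles which covers one. Therefore $g$ is a submersion, hence a local
diffeomorphism. Its local inverse at the origin is smooth and is the identity
on $T$, so it moves a point $(z_1,z_2)$ by at most a constant times $|z_2|$.
We can thus find $c>0$ and balls $B\subseteq T$ and $B'\subseteq V$ such
that, at every $(b,v)\in B\times B'$,
\[
|b-g_1|\leq c|g_2|,\qquad |v|\leq c|g_2|,\qquad |g_1|\leq1,\qquad
c^2|g_2|\leq1 .
\]
Since $\Phi$ takes its values in $\calw$, we have $|g_2|<\delta(F_1)^2$ on
$E_B\times B'$. Consequently
\begin{equation}
\label{eq-estimates}
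|b-g_1|\leq c|g_2|\leq|g_2|^{1/2}<\delta(F_1),\qquad
\delta(F_1)^2>|v|/c .
\end{equation}

\medskip\noindent
{\bf Step 3.} By the first estimate, we may define a smooth equivariant map
$\psi:E_B\times B'\to E_B$ by
\[
\psi(e,v)=\tau\big(F_1(e,v),\,b-g_1(b,v)\big),\qquad b=f(e).
\]
It satisfies $f(\psi(e,v))=f(e)$ and $\psi(e,0)=e$. For fixed $b$ and $v$, it
is the composition of an open embedding $f^{-1}(b)\to f^{-1}(g_1(b,v))$ with
a parallel transport. So $\psi(\cdot,v)$ is an open embedding on each fibre,
and therefore on $E_B$. If $v\neq0$, the second estimate shows that its image
lies in the image under $\tau$ of the compact set
\[
\{(e,w)\mid\delta(e)^2\geq|v|/c,\ |w|\leq\delta(e)\}.
\]

For nonzero $v\in B'$, the isotopy $\phi_t=\psi(\cdot,tv)$ thus satisfies the
hypotheses of Theorem \ref{thm-submersion} for the group $K_v$. This gives
the required trivialization. The restriction of $\phi_t$ to $P$ descends to a
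compression of $P/K_v$.
\qed

\section{Proof of the main theorem}
\label{sec-proof}

\noindent{\bf Proof of Theorem \ref{thm-main}.}
By Theorem \ref{thm-known}, there is a linearization $L_\calw\to G_\calu$. It
shows that $S$ has arbitrarily small tubes for $G$ if and only if it has them
for $L$. So (a) and (c) are equivalent by Propositions \ref{prop-sufficient}
and \ref{prop-necessary}. The last assertion of the theorem follows by
composing a given linearization with the isomorphism of Proposition
\ref{prop-sufficient}. Since (c) depends only on $L$, it implies (b).
Finally, the restriction of $G$ to any neighborhood of $S$ is proper and has
linear model $L$, so (b) implies (a).
\qed

\noindent{\bf Proof of Theorem \ref{thm-orbit}.}
When $S=\calo$, a chart for $G_S$ has $T=0$. By Lemma \ref{lemma-chart}, all
the orbits of $L$ then have invariant tubes, so (1) and (2) are equivalent by
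Theorem \ref{thm-main}. Each orbit $Q\neq\calo$ of $L$ is a bundle
$P/K_v\to P/K=\calo$ with compact fibre, and there is at least one such
orbit. Hence (2) implies (3), by Proposition \ref{prop-descent}.

Assume (3). If $\dim\calo\neq4$, then $\calo$ is compressible by Proposition
\ref{prop-dictionary}, and so is every $Q$ by Lemma \ref{lemma-lift}. If
$\dim\calo=4$, we need only consider those $Q$ with $\dim Q\geq5$. The
five-manifold $\calo\times S^1$ is tame, hence compressible. So $Q\times S^1$
is compressible, hence tame. By Lemma \ref{lemma-retract}, $Q$ is tame, and
so it is compressible. This proves (2).

For $\dim\calo\neq4$, we have just seen that the three conditions are
equivalent to the tameness of $\calo$. The remaining assertions now follow
from Proposition \ref{prop-dictionary}.
\qed

\noindent{\bf Proof of Corollary \ref{cor-universal}.}
A compressible orbit has a tube by Lemma \ref{lemma-lift} and Theorem
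\ref{thm-orbit}; in codimension zero, the orbit is its own tube. For a
submersion $X\to Y$, a fibre has a tube for the proper groupoid $X\times_YX$
exactly when the submersion is semitrivial along it. Finally, suppose that
all submersions are semitrivial along $M$. Applying this to neighborhoods of
$M\times\{0\}$ in $M\times\reals$, we find arbitrarily small tubes for the
groupoid of the projection $M\times\reals\to\reals$. The orbits of its linear
model are copies of $M$, so $M$ is compressible.
\qed

The examples below show what is gained over the finite type hypothesis, and
why the statements take the form that they do.

\begin{ex}[Orbits of infinite type]
{\em
In every dimension greater than five, Siebenmann \cite{Si65} constructed
manifolds $M$ which are not of finite type, although $M\times S^1$ is. There
is also a well-known simply connected example of dimension five. Let $N$ be
Freedman's closed simply connected topological four-manifold with
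intersection form $E_8\oplus E_8$ \cite{Fr}. Its Kirby--Siebenmann invariant
vanishes, so $M=N\times\reals$ has a smooth structure \cite{KS}. Clearly $M$
is tame. If it were of finite type, each boundary component of a
compactification would be a smooth manifold homotopy equivalent to $N$,
contrary to Donaldson's theorem \cite{Do}. All these manifolds have
arbitrarily small tubes in every proper groupoid of which they are orbits.
}
\end{ex}

\begin{ex}[Dimension four]
{\em
Let $R$ be an exotic $\reals^4$ as in \cite[Example 5.4]{We}. Some submersion
fails to be semitrivial along $R$, so $R$ is not compressible. On the other
hand, $R\times S^1$ is diffeomorphic to $\reals^4\times S^1$, since
smoothings of this five-manifold are classified by its third cohomology with
coefficients in $\integers/2$ \cite{KS}. For a representation $V$ of $S^1$,
let $L$ be the product of the pair groupoid of $R$ with the action groupoid
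$S^1\times V$, and let $\calo=R\times\{0\}$. If $V={\mathbb C}$ with the
standard action, the other orbits are copies of $R\times S^1$, and every
proper groupoid with this linear model has tubes around $\calo$. If
$V={\mathbb C}$ with the trivial action, they are copies of $R$, and some
neighborhood of $\calo$ contains no tube. So in dimension four, no condition
on the orbit alone is equivalent to those of Theorem \ref{thm-orbit}.
}
\end{ex}

\begin{ex}[Invariant submanifolds]
{\em
If every orbit of $G_S$ is compressible and has an invariant tube in $S$,
then (c) holds. Indeed, a compression of $G_S$ acts on $NS\setminus S$ as a
compression of the restriction of $L$, and Theorem \ref{thm-groupoids}
applies. Compressibility of the orbits is not enough by itself. Let
$X=(\reals^2\setminus\{0\})\times\reals$, let $G$ be the groupoid of the
submersion $(x,y,z)\mapsto(x,z)$, and let $S=\{z=0\}$. Here $L=G$, and every
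orbit is of finite type. But the orbit over $(0,1)$ is disconnected and is a
limit of connected orbits, so it has no invariant tube. Hence some
neighborhood of $S$ contains no tube.
}
\end{ex}

\begin{rmk}
{\em
Remark B.3 of \cite{We} proposes quotients of manifolds of finite type by
free actions of finite groups as a possible source of counterexamples to
linearization. Such a quotient is tame by Proposition \ref{prop-descent}, so
outside dimension four it always has tubes. We do not know whether a
compressible four-manifold must be of finite type.
}
\end{rmk}

\appendix

\section{Appendix: Tame manifolds}
\label{sec-tame}

A {\bf clean neighborhood of infinity} in $M$ is a closed subset which is a
codimension-zero submanifold with compact boundary and relatively compact
complement. We allow $M$ itself. The following notion comes from \cite{Si65}.

\begin{dfn}
A manifold is {\bf tame} if its clean neighborhoods of infinity are dominated
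by finite complexes, it has finitely many ends, and the fundamental group is
stable at each end. The last condition means that the fundamental groups of a
basic sequence of connected neighborhoods of the end, based along a ray, form
an inverse system which is pro-isomorphic to a constant one.
\end{dfn}

Manifolds of finite type are tame, and the product of a tame manifold with a
circle is tame.

\begin{lemma}
\label{lemma-retract}
Let $Z\to M$ be a fibre bundle with compact connected fibre which has a
section. If $Z$ is tame, so is $M$.
\end{lemma}
\pf
The ends of $Z$ and of $M$ correspond bijectively. A clean neighborhood of
infinity in $M$ is a retract of its inverse image, so it is finitely
dominated. The system of fundamental groups at an end of $M$ is a retract of
the corresponding system for $Z$, and hence of a constant system. The
retraction is then given by an idempotent endomorphism of a single group, and
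the system for $M$ is pro-isomorphic to the image of that endomorphism.
\qed

We quote three results from geometric topology.
\begin{itemize}
\item[(T1)] A tame manifold of dimension at most three is of finite type. For
surfaces this follows from their classification. In dimension three it is a
consequence of Tucker's theorem \cite{Tu} and the Poincar\'e conjecture,
proved by Perelman; see \cite{Gu} and \cite[Section 2]{GG}.
\item[(T2)] A tame manifold of dimension at least five satisfies condition
(iii) of Proposition \ref{prop-manifolds}, with isotopies through
homeomorphisms in place of smooth ones. This is the existence theorem for
open regular neighborhoods of tame ends \cite{Si73,SGH2}, with the
compression axiom written in terms of the complements of neighborhoods. See
also \cite[Chapters 16 and 17]{HR}.
\item[(T3)] On a smooth manifold of dimension at least five, the final map of
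a compactly supported topological ambient isotopy is a finite product of
homeomorphisms, each compactly supported in a coordinate ball \cite{EK}. Each
factor is a uniform limit of diffeomorphisms compactly supported in the same
ball. See \cite[Lemma 2 and Section 5]{Mu}.
\end{itemize}

\begin{prop}
\label{prop-dictionary}
For any manifold $M$, each of the following properties implies the next: $M$
is of finite type; $M$ is compressible; $M\times S^1$ is of finite type; $M$
is tame. The last three are equivalent if $\dim M\neq4$, and all four are
equivalent if $\dim M\leq3$.
\end{prop}
\pf
The three implications come from Section \ref{sec-manifolds} and Lemma
\ref{lemma-retract}. In view of (T1), it remains to show that a tame manifold
of dimension at least five satisfies (iii) of Proposition
\ref{prop-manifolds}.

Given a compact set $A$, apply (T2) to a compact neighborhood of $A$,
obtaining a compact set $B_0$. Let $B$ be a compact neighborhood of $B_0$.
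For each compact $C$ there is a topological ambient isotopy $h_t$, with
compact support in $M\setminus A$, such that $h_1(C)\subseteq B_0$. By (T3),
$h_1$ is uniformly approximated by finite products of diffeomorphisms, each
compactly supported in a coordinate ball in $M\setminus A$. For such a factor
$d$, put $d_\lambda(z)=\lambda\,d(z/\lambda)$ in the coordinates of the ball,
for $0<\lambda\leq1$. The smooth family $d\circ d_\lambda^{-1}$ equals the
identity at $\lambda=1$, and it tends uniformly to $d$ as $\lambda\to0$. We
may therefore replace each factor by a nearby one which is smoothly isotopic
to the identity, with compact support in its ball. If the approximations are
close enough, the product carries $C$ into $B$.
\qed

Compressibility does not always descend to the base of a bundle with compact
fibre, as $R\times S^1\to R$ shows. The following substitute is enough for
our purposes.

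\begin{prop}
\label{prop-descent}
Let $P\to M$ be a principal bundle for a compact Lie group $K$, and let $H$
be a closed subgroup of $K$. If $P/H$ is compressible, then $M$ is tame.
\end{prop}
\pf
By Lemma \ref{lemma-lift}, $P$ is compressible. Embed $K$ in $O(k)$, and let
$F$ be the Stiefel manifold of orthonormal $k$-frames in $\reals^N$, with $N$
so large that $F$ is $(\dim M)$-connected. Then $Z=(P\times F)/K$ is a bundle
with fibre $P$ over the compact manifold $F/K$. The groupoid
$Z\times_{F/K}Z$ satisfies (ii) of Theorem \ref{thm-groupoids}, so it has a
compression. Its bounded sets are relatively compact, since $F/K$ is compact.
Thus $Z$ is compressible, and $Z\times S^1$ is of finite type.

On the other hand, $Z\times S^1$ is a bundle over $M$ with the compact
connected fibre $F\times S^1$. It has a section, because $Z\to M$ has one by
obstruction theory. Lemma \ref{lemma-retract} completes the proof.
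\qed

\end{document}
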